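\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}

\title[Integro-PDEs]{A short proof of interior regularity for second order integro-PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the interior $C^{1,\alpha}$ estimate of Mou and Zhang for fully nonlinear second order integro-PDEs. It uses no Harnack inequality or earlier H\"older estimate for the integro-PDE, and quotes only the classical theory of the local equation $F(D^2h)=0$. We then deduce the Schauder estimate for convex equations.
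\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded domain. This note is about bounded solutions of the Hamilton-Jacobi-Bellman-Isaacs integro-PDE
\begin{equation}\label{main}
\sup_{\theta\in\mathcal A}\inf_{\nu\in\mathcal B}\big\{-\tr a_{\theta\nu}(x)D^2u-I_{\theta\nu}[x,u]+b_{\theta\nu}(x)\cdot Du+c_{\theta\nu}(x)u+f_{\theta\nu}(x)\big\}=0
\end{equation}
in $\Omega$, where
\[
I_{\theta\nu}[x,u]=\int_{\R^d}\big(u(x+z)-u(x)-\chi_{B_1}(z)Du(x)\cdot z\big)N_{\theta\nu}(x,z)\,dz .
\]
The matrices $a_{\theta\nu}$ are uniformly elliptic and equicontinuous. The kernels are only required to satisfy
\begin{equation}\label{kernel}
0\le N_{\theta\nu}(x,z)\le K(z),\qquad \int_{\R^d}\min\{|z|^2,1\}K(z)\,dz<\infty ,
\end{equation}
so the nonlocal term need not be dominated by an operator of any order less than two.

\medskip

The regularity theory of \eqref{main} under \eqref{kernel} was built in several stages. Mou and \'Swi\k{e}ch \cite{MSw} proved an Aleksandrov-Bakelman-Pucci (ABP) maximum principle. Mou \cite{Mou} combined it with a special barrier and the Calder\'on-Zygmund decomposition to obtain a weak Harnack inequality, and from it a H\"older estimate. Mou and Zhang \cite{MZ} used that estimate, uniformly over a family of rescaled operators, to run the approximation scheme of Caffarelli and Silvestre \cite{CS} on truncations of the solution. Modasiya and Sen \cite{MS} later extended the result to differential inequalities, again by the method of \cite{CS}. A different route to H\"older and Lipschitz bounds is the method of Ishii and Lions \cite{IL}, which was adapted to nonlocal equations, under further conditions on the kernels, in \cite{BCI,BCCI}.

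\medskip

Our purpose is to reprove the main theorem of \cite{MZ} directly. Its precise form is Theorem \ref{thm:C1}.

\begin{theorem}\label{thm:intro1}
There is $\alpha\in(0,1)$ such that every viscosity solution of \eqref{main} in $B_2$ satisfies
\[
\|u\|_{C^{1,\alpha}(B_1)}\le C\Big(\|u\|_{L^\infty(\R^d)}+\sup_{\theta,\nu}\|f_{\theta\nu}\|_{L^\infty(B_2)}\Big).
\]
\end{theorem}

The proof needs none of the results listed above, and it involves no rescaled operators, truncations of the solution or induction over scales. It quotes only the Dirichlet theory and the interior estimate for $F(D^2h)=0$, which are used in \cite{MZ} as well.

A blow-up argument normally requires the rescaled solutions $v_k$ to be equicontinuous, and this is why a H\"older estimate is proved first. We observe that it is enough for $v_k$ to stay within a distance $m_k$ of a continuous function $w$, where $m_k$ need not be small or even bounded. The upper limit of $v_k-m_k$ is then a subsolution of a local equation lying below $w$, and the lower limit of $v_k+m_k$ is a supersolution lying above $w$. The comparison principle places a solution $h$ between the two. Thus $v_k$ stays within $m_k+o(1)$ of the regular function $h$. This is Lemma \ref{lem:blowup}, and we apply it twice. At a maximum of $u(x)-u(y)-L|x-y|^{1/2}$ the number $m_k$ cancels, and we learn that $u$ is H\"older continuous. This qualitative fact makes a modified Campanato seminorm finite, and a second application bounds that seminorm.

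Several ingredients are borrowed. The function $u(x)-u(y)-L|x-y|^{1/2}$ is that of Ishii and Lions \cite{IL}, although we do not use their matrix computation. Half relaxed limits are due to Barles and Perthame \cite{BP}. Blowing up where a seminorm is almost attained is the method of Simon \cite{Si}, which Serra \cite{Se} developed for nonlocal equations. That the nonlocal term disappears under blow-up is the starting point of \cite{MZ}. What we have not found elsewhere is the version with $m_k>0$, and its use in place of a compactness estimate.

\medskip

In Section 5 we deduce the second main result of \cite{MZ}. Its precise form is Theorem \ref{thm:C2}.

\begin{theorem}\label{thm:intro2}
Let $\mathcal B$ be a singleton, let the data be $\alpha$-H\"older continuous with $\alpha$ small, and let $u\in C^2(B_2)\cap C^\alpha(\R^d)$ solve \eqref{main} in $B_2$. Then
\[
\|u\|_{C^{2,\alpha}(B_1)}\le C\Big(\|u\|_{C^\alpha(\R^d)}+\sup_{\theta}\|f_\theta\|_{C^\alpha(B_2)}\Big).
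\]
\end{theorem}

Here we follow \cite{MZ} in cutting off $u$ and treating the short jumps as a perturbation. Absorbing that perturbation would presuppose $u\in C^{2,\alpha}$, so we use a fixed point instead. Two points in the statements of \cite{MZ} have to be made precise; see Remarks \ref{rem:omega} and \ref{rem:C'}. We do not revisit the Dirichlet problem treated at the end of that paper.

\section{Notation and Preliminaries}

We write $B_r(x)$ for the open ball, $B_r:=B_r(0)$, and $\Omega_\delta:=\{x:\operatorname{dist}(x,\Omega^c)\ge\delta\}$. The $\alpha$-H\"older seminorm on a set $O$ is $[\,\cdot\,]_{\alpha;O}$. Our assumptions, in $\Omega$ and for all $\theta,\nu$, are the following.
\begin{itemize}
\item[(A)] The $a_{\theta\nu}$ have a common modulus of continuity $\omega$, $|b_{\theta\nu}|+|c_{\theta\nu}|\le C_0$, and the $f_{\theta\nu}$ are uniformly bounded.
\item[(B)] $\lambda I\le a_{\theta\nu}\le\Lambda I$, where $0<\lambda\le\Lambda$.
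\item[(C)] The $N_{\theta\nu}$ are measurable in $z$ and satisfy \eqref{kernel}.
\end{itemize}
These are weaker than the assumptions of \cite{MZ}, where $b,c,f,N$ are also continuous in $x$. A constant is \emph{universal} if it depends only on $d,\lambda,\Lambda,C_0,\omega,K$ and the exponent $\alpha$. The letter $C$ stands for such constants.

\begin{definition}
A bounded function $u\in C(\R^d)$ is a viscosity solution of \eqref{main} if the following holds for every bounded $\varphi\in C^2(\R^d)$. If $u-\varphi$ has a global maximum (minimum) equal to $0$ at $x\in\Omega$, then the left side of \eqref{main}, evaluated on $\varphi$ at $x$, is $\le0$ ($\ge 0$). We call $u$ \emph{normalized} if $\Omega=B_2$, $|u|\le1$ and $|f_{\theta\nu}|\le1$.
\end{definition}

Viscosity solutions in the sense of \cite{MZ} satisfy this definition, and so do bounded continuous functions that solve \eqref{main} classically. We denote the principal part of the equation by
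\[
F(x,X):=\sup_\theta\inf_\nu\{-\tr a_{\theta\nu}(x)X\}.
\]
For each $x$, the function $F=F(x,\cdot)$ is positively homogeneous of degree one and satisfies
\begin{equation}\label{elliptic}
F(0)=0,\qquad \lambda\tr Y\le F(X)-F(X+Y)\le\Lambda\tr Y\quad\text{for }Y\ge0 .
\end{equation}

The following classical theorem is the only external result behind Theorem \ref{thm:intro1}. See \cite{IL} and \cite[Sections 3--5]{CIL} for existence and comparison, and \cite[Corollary 5.7]{CC} for the estimate.

\begin{theorem}\label{thm:local}
Let $F=F(X)$ satisfy \eqref{elliptic} and let $g\in C(\partial B_R)$. Then $F(D^2h)=0$ has a viscosity solution $h\in C(\overline{B}_R)$ with $h=g$ on $\partial B_R$. An upper semicontinuous subsolution on $\overline B_R$ that is $\le g$ on $\partial B_R$ is $\le h$, and symmetrically for supersolutions. There are $\bar\alpha\in(0,1)$ and $C$, depending only on $d,\lambda,\Lambda$, such that
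\[
R\,\|Dh\|_{L^\infty(B_{R/2})}+R^{1+\bar\alpha}[Dh]_{\bar\alpha;B_{R/2}}\le C\max|g| .
\]
\end{theorem}

The subsolution may take the value $-\infty$, since it can be replaced by its maximum with the constant $\min g$. Likewise the supersolution may take the value $+\infty$.

We also need two elementary lemmas. The first puts the definition of solution in a local form.

\begin{lemma}\label{lem:test}
Let $u$ be a normalized solution, let $\phi$ be $C^2$ near $x\in B_2$, and set $p=D\phi(x)$. If $u-\phi$ has a local maximum at $x$, then
\[
F(x,D^2\phi(x))\le\int_{B_1}\big(u(x+z)-u(x)-p\cdot z\big)^+K(z)\,dz+C(1+|p|).
\]
The symmetric inequality holds at a local minimum.
\end{lemma}

\begin{proof}
We may assume that $\phi(x)=u(x)$ and that $u\le\phi$ in $B_{2\tau}(x)$ for small $\tau$. Take a smooth $\tilde u$ with $u\le\tilde u\le u+\epsilon$ in $\R^d$, and a cut-off $0\le\chi\le1$ supported in $B_{2\tau}(x)$ with $\chi=1$ in $B_\tau(x)$. Then $\varphi=\chi\phi+(1-\chi)\tilde u$ touches $u$ from above at $x$, and
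\begin{align*}
I_{\theta\nu}[x,\varphi]\le{}&\int_{B_1}\big(u(x+z)-u(x)-p\cdot z\big)^+K\,dz+2\int_{B_1^c}K\,dz\\
&+\|D^2\phi\|_{L^\infty(B_{2\tau}(x))}\int_{B_{2\tau}}|z|^2K\,dz+\epsilon\int_{B_\tau^c}K\,dz .
\end{align*}
Insert this in the viscosity inequality, and let $\epsilon\to0$ and then $\tau\to0$.
\end{proof}

The second is Campanato's dyadic summation \cite{Ca}. For $v\in C(\R^d)$ let
\[
E_v(x,r):=\min_{\ell\text{ affine}}\ \sup_{B_r(x)}|v-\ell| .
\]
We will often use that an affine function satisfies $\sup_{B_r(x)}|\ell|=|\ell(x)|+r|D\ell|$.

\begin{lemma}\label{lem:camp}
Let $1<s<2$, and suppose that $E_v(x,\rho)\le A\rho^s$ for all $\rho\ge r$. If $\ell_r$ attains $E_v(x,r)$, then
\[
|v(y)-\ell_r(y)|\le C(s)A\,(r+|y-x|)^s\quad\text{for all }y\in\R^d .
\]
\end{lemma}

\begin{proof}
Let $\ell_\rho$ attain $E_v(x,\rho)$. For $\rho\ge r$ we have $|\ell_{2\rho}-\ell_\rho|\le5A\rho^s$ in $B_\rho(x)$, and hence $|\ell_{2\rho}-\ell_\rho|\le 5A\rho^{s-1}R$ in $B_R(x)$ for $R\ge\rho$. Take $R=2^nr$, with $n\ge0$ minimal such that $y\in B_R(x)$. Then
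\[
|v(y)-\ell_r(y)|\le AR^s+5AR\sum_{j=0}^{n-1}(2^jr)^{s-1}\le C(s)AR^s ,
\]
and $R\le2(r+|y-x|)$.
\end{proof}

\section{Blow-up Lemma}

In this section $u_k$ is a sequence of normalized solutions. The equation may depend on $k$, but $\lambda,\Lambda,C_0,\omega,K$ do not. Given $x_k\in B_{7/4}$, radii $r_k\to0$, numbers $M_k\ge1$, affine functions $\ell_k$ and an exponent $0<s<2$, we set
\begin{equation}\label{vk}
v_k(y):=\frac{(u_k-\ell_k)(x_k+r_ky)}{M_kr_k^{s}} .
\end{equation}

\begin{lemma}\label{lem:blowup}
Suppose there are $A>0$, numbers $m_k\ge0$ and $w\in C(\R^d)$ such that
\begin{gather}
|D\ell_k|\le AM_k,\qquad \max\{|v_k(y)|-m_k,\ |w(y)|\}\le A(1+|y|)^s\quad\text{in }\R^d,\label{growth}\\
|v_k-w|\le m_k+o(1)\quad\text{locally uniformly in }\R^d.\label{near}
\end{gather}
Then for each $R\ge2$ there is a function $h$ such that, along a subsequence,
\[
|v_k-h|\le m_k+o(1)\quad\text{uniformly in }\overline B_1,
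\]
and, with $C=C(d,\lambda,\Lambda)$,
\[
\|Dh\|_{L^\infty(B_1)}\le CAR^{s-1},\qquad [Dh]_{\bar\alpha;B_1}\le CAR^{s-1-\bar\alpha}.
\]
\end{lemma}

\begin{proof}
Let $F_k$ be the principal part of the $k$th equation. By \eqref{elliptic} and the Arzel\`a-Ascoli theorem, we may assume that $F_k(x_k,\cdot)$ converges locally uniformly to some $F$ satisfying \eqref{elliptic}. Define
\[
\overline v(y):=\limsup_{k\to\infty,\ y'\to y}\big(v_k(y')-m_k\big),\qquad
\underline v(y):=\liminf_{k\to\infty,\ y'\to y}\big(v_k(y')+m_k\big).
\]
These functions are upper and lower semicontinuous respectively, and \eqref{near} gives
\begin{equation}\label{order}
\overline v\le w\le\underline v .
\end{equation}

We claim that $\overline v$ is a subsolution of $F(D^2v)=0$. Let $\phi\in C^2$, and suppose that $\overline v-\phi$ has a finite strict maximum over $\overline B_{2\tau}(y_0)$ at $y_0$. Along a subsequence, $v_k-\phi$ attains its maximum over this ball at points $y_k\to y_0$, and $v_k(y_k)-m_k\to\overline v(y_0)$. Put $\gamma=2-\max\{s,1\}>0$. There is $A'$ such that, for all large $k$,
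\begin{equation}\label{touch}
v_k(y_k+z)-v_k(y_k)-D\phi(y_k)\cdot z\le A'|z|^2\min\{1,|z|^{-\gamma}\}\quad\text{for all }z\in\R^d.
\end{equation}
For $|z|\le\tau$ this is Taylor's formula for $\phi$. For $|z|>\tau$ it follows from \eqref{growth}, because $v_k(y_k)-m_k$ is bounded.

In the original variables, $u_k$ is touched from above at $\xi_k=x_k+r_ky_k$ by a function with Hessian $M_kr_k^{s-2}D^2\phi(y_k)$ and gradient $D\ell_k+M_kr_k^{s-1}D\phi(y_k)$. Apply Lemma \ref{lem:test}, use \eqref{touch}, and divide by $M_kr_k^{s-2}$. We obtain
\[
F_k(\xi_k,D^2\phi(y_k))\le A'\int_{B_1}\min\Big\{1,\Big(\frac{r_k}{|z|}\Big)^{\gamma}\Big\}|z|^2K(z)\,dz+O(r_k^{2-s}+r_k).
\]
The right side tends to $0$ by dominated convergence. The left side tends to $F(D^2\phi(y_0))$ by (A), since $|\xi_k-x_k|\to0$. This proves the claim. In the same way, $\underline v$ is a supersolution.

Now let $h$ solve $F(D^2h)=0$ in $B_R$ with $h=w$ on $\partial B_R$. By \eqref{order} and comparison, $\overline v\le h\le\underline v$ in $\overline B_R$. As $h$ is continuous and $\overline B_1$ is compact, this means that $|v_k-h|\le m_k+o(1)$ uniformly in $\overline B_1$. The bounds on $Dh$ follow from Theorem \ref{thm:local}, since $|w|\le4AR^s$ on $\partial B_R$.
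\end{proof}

\section{$C^{1,\alpha}$ Regularity}

We begin with H\"older continuity. The size of the constant will not matter, so we work with a single solution.

\begin{lemma}\label{lem:holder}
For each normalized solution $u$ there is $L<\infty$ such that
\[
|u(x)-u(y)|\le L|x-y|^{1/2}\quad\text{for all }x\in B_{3/2},\ y\in\R^d .
\]
\end{lemma}

\begin{proof}
The function $\pi(x)=4\sqrt{(|x|-3/2)^+}$ vanishes in $B_{3/2}$ and has $[\pi]_{1/2;\R^d}\le4$. It therefore suffices to show that
\[
\Phi_k(x,y):=u(x)-u(y)-k|x-y|^{1/2}-\pi(x)
\]
is nonpositive on $\R^d\times\R^d$ for some $k\in\mathbb N$, and to take $L=k+4$.

Suppose not. Since $u$ is continuous and $|u|\le1$, each $\Phi_k$ has a positive maximum at some $(x_k,y_k)$, where $|x_k|<7/4$ and $0<r_k:=|x_k-y_k|<4/k^2$. Set $e_k=(y_k-x_k)/r_k$, and define $m_k>0$ by
\[
u(x_k)-u(y_k)=(2m_k+1)\,kr_k^{1/2}.
\]
In \eqref{vk} take $u_k=u$, $s=1/2$, $M_k=k$, and let $\ell_k$ be the constant for which
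\[
v_k(0)=m_k+1,\qquad v_k(e_k)=-m_k .
\]
The maximality of $(x_k,y_k)$ gives
\begin{equation}\label{twopoint}
v_k(y)-v_k(y')\le2m_k+|y-y'|^{1/2}+\tfrac4k|y|^{1/2}\quad\text{for all }y,y'.
\end{equation}
As in McShane's extension formula \cite{Mc}, let
\[
w_k(y):=m_k+\inf_{y'}\big\{v_k(y')+|y-y'|^{1/2}\big\}.
\]
Then $[w_k]_{1/2;\R^d}\le1$. By \eqref{twopoint} and the choice $y'=y$,
\[
v_k(y)-m_k-\tfrac4k|y|^{1/2}\le w_k(y)\le v_k(y)+m_k .
\]
The first inequality gives $w_k(0)\ge1$, and the choice $y'=e_k$ gives $w_k(0)\le1$. Hence a subsequence of $w_k$ converges locally uniformly to some $w$, and \eqref{growth} and \eqref{near} hold with $A=6$. By Lemma \ref{lem:blowup}, along a further subsequence,
\[
2m_k+1=v_k(0)-v_k(e_k)\le2m_k+CR^{-1/2}+o(1).
\]
This is impossible when $R$ is large.
\end{proof}

We can now prove the main theorem. It holds for every exponent below the one in Theorem \ref{thm:local}.

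\begin{theorem}\label{thm:C1}
Assume (A), (B), (C) with $\Omega=B_2$, and let $0<\alpha<\bar\alpha$. There is a universal $C$ such that every viscosity solution $u$ of \eqref{main} satisfies
\[
\|u\|_{C^{1,\alpha}(B_1)}\le C\Big(\|u\|_{L^\infty(\R^d)}+\sup_{\theta,\nu}\|f_{\theta\nu}\|_{L^\infty(B_2)}\Big).
\]
\end{theorem}

\begin{proof}
Dividing $u$ and $f_{\theta\nu}$ by a constant, we may assume that $u$ is normalized. Let $s=1+\alpha$ and $t(x)=3/2-|x|$. For $\epsilon>0$ put
\[
Q(u,\epsilon):=\sup_{x\in B_{3/2},\ r>0}\ \frac{t(x)^s\,E_u(x,r)}{r^s+\epsilon r^{1/2}} ,
\]
which is finite by Lemma \ref{lem:holder}. We claim that $Q(u,\epsilon)$ has a universal bound, independent of $\epsilon$.

If not, there are normalized solutions $u_k$ and numbers $\epsilon_k>0$ with $Q(u_k,\epsilon_k)\to\infty$. Choose $(x_k,r_k)$ at which the quotient is at least half of its supremum, and set
\[
t_k=t(x_k),\qquad M_k=r_k^{-s}E_{u_k}(x_k,r_k).
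\]
Then $M_kt_k^s\to\infty$, while $M_kr_k^s\le1$. Hence $M_k\to\infty$ and $r_k/t_k\to0$. Let $\ell_k$ attain $E_{u_k}(x_k,r_k)$, and define $v_k$ by \eqref{vk}. Since $t\ge t_k/2$ in $B_{t_k/2}(x_k)$, the choice of $(x_k,r_k)$ gives
\begin{equation}\label{Ebound}
E_{v_k}(0,1)=1,\qquad E_{v_k}(y,\rho)\le8\max\{\rho^s,\rho^{1/2}\}\quad\text{for }|y|<\frac{t_k}{2r_k},\ \rho>0 .
\end{equation}

We check the hypotheses of Lemma \ref{lem:blowup} with $m_k=0$. The zero function attains $E_{v_k}(0,1)$, so Lemma \ref{lem:camp} yields $|v_k(y)|\le C(1+|y|)^s$ in $\R^d$. In particular $|\ell_k|\le1+CM_k$ in $B_1(x_k)$, and so $|D\ell_k|\le CM_k$.

Next fix $R$, take $k$ so large that $t_k/(2r_k)>R$, and let $y\in B_R$ and $\rho\le1$. An affine function attaining $E_{v_k}(y,\rho)$ is bounded in $B_\rho(y)$ by a constant $C_R$, so its slope is at most $C_R/\rho$. By \eqref{Ebound},
\[
|v_k(y')-v_k(y)|\le16\rho^{1/2}+C_R\,\rho\quad\text{whenever }|y'-y|<\rho^2 .
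\]
Thus a subsequence of $v_k$ converges locally uniformly to a continuous function $w$.

Lemma \ref{lem:blowup} now gives, for every $R\ge2$ and along a subsequence,
\[
1=E_{v_k}(0,1)\le E_h(0,1)+o(1)\le CR^{\alpha-\bar\alpha}+o(1).
\]
This is false for large $R$, and the claim follows.

Letting $\epsilon\to0$, we find that $E_u(x,r)\le Cr^s$ for all $x\in\overline B_1$ and $r>0$. Apply Lemma \ref{lem:camp} and let $r\to0$ along a subsequence. We obtain affine functions $\ell^x$ with
\[
|u(y)-\ell^x(y)|\le C|y-x|^{1+\alpha}\quad\text{for all }y\in\R^d.
\]
So $Du(x)=D\ell^x$, and $|Du(x)|\le C$ because $|\ell^x|\le C$ in $B_1(x)$. For $x,x'\in\overline B_1$ we have $|\ell^x-\ell^{x'}|\le C|x-x'|^{1+\alpha}$ in $B_{|x-x'|}(x)$. Therefore $|Du(x)-Du(x')|\le C|x-x'|^\alpha$.
\end{proof}

\begin{corollary}\label{cor:C1}
Assume (A), (B), (C) in $\Omega$. Then the estimate of Theorem \ref{thm:C1} holds with $\Omega_\delta$ and $\Omega$ in place of $B_1$ and $B_2$, and with $C$ depending also on $\delta$.
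\end{corollary}

\begin{proof}
Let $x_0\in\Omega_\delta$ and $\tau=\min\{1,\delta/2\}$. The function $u(x_0+\tau x)$ solves an equation of the form \eqref{main} in $B_2$, with kernel $\tilde N(x,z)=\tau^{d+2}N(x_0+\tau x,\tau z)$ and drift $\tau b(x_0+\tau x)+\int_{B_{1/\tau}\setminus B_1}z\tilde N(x,z)\,dz$. Apply Theorem \ref{thm:C1} for each $x_0$.
\end{proof}

\begin{remark}\label{rem:omega}
The modulus $\omega$ is not listed among the parameters of $C$ in \cite[Theorem 4.1]{MZ}, but the proof there uses it when the coefficients are frozen. It cannot be omitted, even for linear equations with $K=0$, in view of Safonov's examples \cite{Sa1}.
\end{remark}

\section{$C^{2,\alpha}$ Regularity}

In this section $\mathcal B$ is a singleton and we drop the index $\nu$. We strengthen (A) and (C) as follows.
\begin{itemize}
\item[(A$'$)] The $C^\alpha(\Omega)$ norms of $a_\theta,b_\theta,c_\theta$ are at most $C_0$, and those of $f_\theta$ are uniformly bounded.
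\item[(C$'$)] (C) holds, and $\int_{\R^d}\min\{|z|^2,1\}\,|N_\theta(x,z)-N_\theta(y,z)|\,dz\le C_0|x-y|^\alpha$.
\end{itemize}

\begin{remark}\label{rem:C'}
As worded in the arXiv version of \cite{MZ}, condition (C$'$) asks only that $x\mapsto\int\min\{|z|^2,1\}N_\theta(x,z)\,dz$ be H\"older continuous. The proof there needs the form above, and the literal form is not sufficient. Indeed, let $d=1$ and
\[
N(x,z)=(1+q(x))\chi_{(10,11)}(z)+(1-q(x))\chi_{(-11,-10)}(z),
\]
where $|q|\le1$ is uniformly continuous but not H\"older continuous near $0$. The integral in question is constant. Take a bounded Lipschitz function $u$ with $u=1$ on $[8,13]$, $u=0$ on $[-13,-8]$, and $u''=2u-1-q$ in $(-2,2)$. Then $-u''-I[x,u]=0$ in $(-2,2)$, but $u''$ is not H\"older continuous.
\end{remark}

We use the Evans-Krylov theory of local Bellman equations in the following form, due to Safonov \cite{Sa2}; see also \cite[Theorem 8.1]{CC} for the estimate.

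\begin{theorem}\label{thm:EK}
There is $\hat\alpha=\hat\alpha(d,\lambda,\Lambda)\in(0,1)$ with the following property. Let $0<\alpha<\hat\alpha$, let the $a_\theta$ be as in (A$'$) and (B) with $\Omega=B_2$, and let the $g_\theta$ be bounded in $C^\alpha(B_2)$. Then
\begin{equation}\label{bellman}
\sup_\theta\{-\tr a_\theta D^2w+g_\theta\}=0\ \text{ in }B_2,\qquad w=0\ \text{ on }\partial B_2,
\end{equation}
has a unique solution $w\in C^2(B_2)\cap C(\overline B_2)$, and $\|w\|_{C^{2,\alpha}(B_{7/4})}\le C\sup_\theta\|g_\theta\|_{C^\alpha(B_2)}$.
\end{theorem}

Comparison with multiples of $4-|x|^2$ shows that the solutions $w,w'$ for data $g_\theta,g_\theta'$ satisfy
\begin{equation}\label{maxpr}
\|w-w'\|_{L^\infty(B_2)}\le C\sup_\theta\|g_\theta-g'_\theta\|_{L^\infty(B_2)}.
\end{equation}

\begin{theorem}\label{thm:C2}
Assume (A$'$), (B), (C$'$) with $0<\alpha<\min\{\bar\alpha,\hat\alpha\}$. If $u\in C^2(\Omega)\cap C^\alpha(\R^d)$ solves \eqref{main} classically, then $u\in C^{2,\alpha}(\Omega_\delta)$ and
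\[
\|u\|_{C^{2,\alpha}(\Omega_\delta)}\le C\Big(\|u\|_{C^\alpha(\R^d)}+\sup_\theta\|f_\theta\|_{C^\alpha(\Omega)}\Big),
\]
where $C$ depends only on $\delta$ and universal quantities.
\end{theorem}

\begin{proof}
The scaling in Corollary \ref{cor:C1} preserves the form of (A$'$) and (C$'$). So we may assume that $\Omega=B_2$ and $\delta=1$, and that the bracket on the right is at most $1$. By that corollary, $\|u\|_{C^{1,\alpha}(B_{7/4})}\le C$. For any function $\Theta(x,z)$, condition (C$'$) gives
\begin{equation}\label{integral}
\Big\|\int\Theta(\cdot,z)N_\theta(\cdot,z)\,dz\Big\|_{C^\alpha}\le\int\|\Theta(\cdot,z)\|_{C^\alpha}K(z)\,dz+C_0\sup_{x,z}\frac{|\Theta(x,z)|}{\min\{|z|^2,1\}},
\end{equation}
where $x$ ranges over $B_{3/2}$.

Take cut-offs $\zeta\in C_c^\infty(B_{5/4})$ and $\eta\in C_c^\infty(B_{3/2})$ with values in $[0,1]$, such that $\zeta=1$ in $B_1$ and $\eta=1$ in $B_{5/4}$. For $0<\rho<1/4$, to be chosen, put $\sigma=\int_{B_\rho}|z|^2K\,dz$ and
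\[
J_\theta v(x):=\eta(x)\int_{B_\rho}\big(v(x+z)-v(x)-Dv(x)\cdot z\big)N_\theta(x,z)\,dz .
\]
Write $\|\cdot\|_0$, $\|\cdot\|_2$, $\|\cdot\|_{2,\alpha}$ for the norms of $C^0$, $C^2$, $C^{2,\alpha}$ on $\overline B_{7/4}$. By Taylor's formula and \eqref{integral}, with $C$ independent of $\rho$,
\begin{equation}\label{J}
\|J_\theta v\|_{L^\infty(B_2)}\le C\sigma\|v\|_2,\qquad
\|J_\theta v\|_{C^\alpha(B_2)}\le C\sigma\|v\|_{2,\alpha}+C\|v\|_2 .
\end{equation}

Multiplying \eqref{main} by $\zeta$, we see that $U=\zeta u$ solves
\begin{equation}\label{cut}
\sup_\theta\{-\tr a_\theta D^2U-J_\theta U+g_\theta\}=0\ \text{ in }B_2,\qquad U=0\ \text{ on }\partial B_2,
\end{equation}
where
\begin{align*}
g_\theta={}&\zeta\,(b_\theta\cdot Du+c_\theta u+f_\theta)+2a_\theta D\zeta\cdot Du+u\tr a_\theta D^2\zeta+uJ_\theta\zeta\\
&+\eta\int_{B_\rho}\big(\zeta(x+z)-\zeta(x)\big)\big(u(x+z)-u(x)\big)N_\theta(x,z)\,dz\\
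&-\zeta\int_{B_\rho^c}\big(u(x+z)-u(x)-\chi_{B_1}(z)Du(x)\cdot z\big)N_\theta(x,z)\,dz .
\end{align*}
As functions of $x\in B_{3/2}$, the factors multiplying $N_\theta$ in the two integrals have $C^\alpha$ norms at most $C|z|^2$ and $C$ respectively. Hence \eqref{integral} gives $\|g_\theta\|_{C^\alpha(B_2)}\le C_\rho$.

We now construct a $C^{2,\alpha}$ solution of \eqref{cut}. The set
\[
\mathcal K=\{v:\ \|v\|_{2,\alpha}\le L,\ \|v\|_0\le\kappa L\}
\]
is convex and compact in $C^2(\overline B_{7/4})$. For $v\in\mathcal K$, let $Tv$ solve \eqref{bellman} with data $g_\theta-J_\theta v$. Theorem \ref{thm:EK}, \eqref{maxpr}, \eqref{J} and the interpolation inequality $\|v\|_2\le\epsilon\|v\|_{2,\alpha}+C_\epsilon\|v\|_0$ yield
\[
\|Tv\|_{2,\alpha}\le C_\rho+C(\sigma+\epsilon+C_\epsilon\kappa)L,\qquad \|Tv\|_0\le C_\rho+C\sigma L .
\]
Choose $\epsilon$, $\kappa$ and $\rho$ small, in this order, and then $L$ large. All four constants are universal, and $T$ maps $\mathcal K$ into itself. By \eqref{maxpr} and \eqref{J}, $T$ is continuous from the $C^2$ topology to the uniform one, and these two topologies agree on $\mathcal K$. Schauder's fixed point theorem provides a solution $w\in C^2(B_2)\cap C(\overline B_2)$ of \eqref{cut} with $\|w\|_{2,\alpha}\le L$.

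It remains to show that $W=U-w$ vanishes. Let $\mu>0$, and suppose that $W+\mu|x|^2$ attains its maximum over $\overline B_2$ at an interior point $x$. Then $D^2W(x)\le-2\mu I$, and $W(x+z)-W(x)-DW(x)\cdot z\le0$ whenever $x+z\in B_2$. Hence
\[
-\tr a_\theta D^2W(x)-J_\theta W(x)\ge2d\lambda\mu\quad\text{for every }\theta,
\]
which is impossible since $U$ and $w$ both solve \eqref{cut}. So $W\le4\mu$ for all $\mu>0$, and $U\le w$. By symmetry $U=w$, and therefore $\|u\|_{C^{2,\alpha}(B_1)}\le L$.
\end{proof}

\end{document}
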